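\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Reduce}{\mathsf{Reduce}}
\newcommand{\prev}{\mathrm{prev}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fp}{\mathbb{F}_P}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}}

\title{Broadcast and Compilers against Adversarial Edges:\\ Beyond Fault Tolerant Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

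\begin{abstract}
We study the \congest\ model when a computationally unbounded adversary, who sees all the communication, controls $t$ edges of a network of diameter $D$. The known solutions for general graphs rest on fault tolerant (FT) sampling, the technique that Parter [DISC'19] used to compute small cuts. They take $D^{\Theta(t)}$ rounds even to broadcast one bit. We make the dependence on $t$ polynomial and the dependence on $D$ linear.

\paragraph{Broadcast and General Compilers:}
We show that broadcast takes $D\cdot\poly(t,\log n)$ rounds, and that \emph{every} $r$-round algorithm can be simulated in
\[
O(r\cdot tD)+D\cdot\poly(t,\log n)
\]
rounds, with high probability. The leading term is optimal. These bounds hold in two settings.
\begin{itemize}
\item \textbf{Unknown Topology:} on every graph with edge connectivity $\Omega(t\log n)$, with no preprocessing.
\item \textbf{Optimal Connectivity:} on every graph with edge connectivity $2t+1$, if the topology is known or a fault-free preprocessing is allowed.
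\end{itemize}

\paragraph{Long Clean Subgraphs:}
The main tool shows that a connected spanning subgraph with no faulty edge can be used as if its diameter were $D\cdot\poly(t,\log n)$, however large its true diameter is. Thus the large diameter of disjoint paths and tree packings, which limited the earlier approaches, is not a barrier.
\end{abstract}

\section{Introduction}
A message can be delivered in spite of $t$ adversarial edges exactly when the edge connectivity is at least $2t+1$ \cite{Dol82,Pel92}. This paper asks how many rounds it takes. With messages of unbounded size, $O(tD)$ rounds suffice for broadcast. In the \congest\ model, the known bounds in terms of $t$ and $D$ are exponential in $t$.

\subsection{From Small Cuts to Adversarial Edges}
Parter \cite{Par19} computed edge cuts of size $t$ in $(tD)^{O(t)}$ rounds as follows. If the removal of $t$ edges leaves the graph connected, then it leaves the diameter $O(tD)$. So it is enough to go over a family of subgraphs in which, for every short path and every $t$ edges outside it, some member contains the path and avoids these edges. Such families can be sampled, or built from FT-universal sets. They later became the main tool against adversarial edges. Their size is in general exponential in $t$ \cite{KP21}.

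\paragraph{A Brief History.}
\emph{(I) Upper Bounds:} A \emph{compiler} turns any algorithm into one that tolerates adversarial edges. Parter and Yogev \cite{PY19} gave a compiler for $t=1$, using cycle covers computed in a fault-free preprocessing. Hitron and Parter \cite{HP21a} solved broadcast on $(2t+1)$-edge connected graphs with no preprocessing, in $\widetilde O(D^2)$ rounds for $t=1$ and in $(tD\log n)^{O(t)}$ rounds in general. They obtained polynomial dependence on $t$ for expanders. In \cite{HP21b} they gave compilers with overhead $D^{O(t)}n^{o(1)}$ for constant $t$. Fischer and Parter \cite{FP23} handled even mobile adversaries with overhead $\widetilde O(D_{\mathrm{TP}})$, given a low-congestion packing of $\Omega(t\log n)$ spanning trees of diameter $D_{\mathrm{TP}}$. Passive eavesdroppers pose a different problem, studied in \cite{HPY22}.

\emph{(II) Barriers:} The structures on which one would take a majority vote can be very long. Ghaffari and Kuhn \cite{GK13} constructed $\lambda$-edge connected graphs with $D=O(\log n)$ such that, in every partition into spanning subgraphs, all but $O(\log n)$ of the subgraphs have diameter $\Omega(n/\lambda)$. See also \cite{CPT20}.

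Consequently, when $t$ and $D$ are both of order $\log n$, none of the above results gives a subpolynomial bound for general graphs. This remains so if the topology is known and the connectivity is $\poly(t,\log n)$. We address the following question.
\begin{quote}
\emph{Can $t$ adversarial edges be tolerated in general graphs with an overhead of $\poly(t,D,\log n)$?}
\end{quote}

\subsection{Our Results}
\paragraph{Broadcast and Compilers.}
Our first result assumes nothing about the graph except its connectivity.

\begin{mdframed}
\begin{theorem}[Unknown Topology]\label{thm:unknown}
There is a constant $c$ such that the following holds w.h.p.\ against $t$ adversarial edges, on every $D$-diameter graph with edge connectivity at least $c\cdot t\log n$. Broadcast takes $D\cdot\poly(t,\log n)$ rounds, and every $r$-round algorithm can be simulated in $O(r\cdot tD)+D\cdot\poly(t,\log n)$ rounds.
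\end{theorem}
\end{mdframed}

The second result reaches the exact connectivity threshold.

\begin{mdframed}
\begin{theorem}[Optimal Connectivity]\label{thm:known}
The same bounds hold on every $(2t+1)$-edge connected graph, if the vertices know the graph. It is enough that a fault-free preprocessing, which depends only on the graph and on $t$, stores $O(\log (t+1))$ bits at the endpoints of each edge.
\end{theorem}
\end{mdframed}

The term $r\cdot tD$ is optimal up to a constant factor in both theorems (Lemma \ref{lem:lower}). For $t=\poly(\log n)$, broadcast takes $\widetilde O(D)$ rounds, as it does without faults. Table \ref{tab} compares these bounds with earlier work.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
&\textbf{Task}&\textbf{Connectivity}&\textbf{Preprocessing}&\textbf{\#Rounds}\\ \hline
\cite{PY19}&Compiler, $t=1$&$3$&Yes&$r\cdot\poly(D,\log n)$\\ \hline
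\cite{HP21a}&Broadcast&$2t+1$&No&$(tD\log n)^{O(t)}$\\ \hline
\cite{HP21b}&Compiler, $t=O(1)$&$2t+1$&No&$r\cdot D^{O(t)}n^{o(1)}$\\ \hline
\cite{FP23}&Compiler&$\Omega(t\log n)$&Yes&$r\cdot\widetilde O(D_{\mathrm{TP}})$\\ \hline
This Work&Compiler&$\Omega(t\log n)$&No&$O(rtD)+D\cdot\poly(t,\log n)$\\ \hline
This Work&Compiler&$2t+1$&Yes&$O(rtD)+D\cdot\poly(t,\log n)$\\ \hline
\end{tabular}
\caption{Computation against $t$ adversarial edges in general graphs.}\label{tab}
\end{table}

Our algorithms are randomized, whereas the broadcast algorithm of \cite{HP21a} for general graphs is deterministic. We do not obtain polynomial overhead at connectivity $2t+1$ \emph{without} preprocessing. Theorem \ref{thm:general} reduces that case to finding a short list of subgraphs, one of which is connected and avoids the faults.

\paragraph{Long Clean Subgraphs.}
Call a subgraph \emph{clean} if it is connected, spanning, and has no faulty edge. Clean subgraphs are easy to get by sampling or by tree packing, but their diameter may be close to $n$. We show that this does not matter.

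\begin{mdframed}
\begin{theorem}\label{thm:clean}
Let every vertex hold an $O(\log n)$-bit number, and let $H$ be a subgraph. There is an algorithm with $\widetilde O(t^7D)$ rounds such that, if $H$ is clean, then w.h.p.\ every vertex learns the sum of the numbers.
\end{theorem}
\end{mdframed}

The proof combines $H$ with a BFS forest, which is shallow but may contain faults. We repeatedly pair vertices along edge-disjoint paths of the forest, so that only $O(t)$ pairs are affected by the adversary. If the two vertices of a pair are close in what is left of $H$, their forest path serves as a shortcut. It is not trusted, since the path in $H$ remains available to overrule it. Of the other pairs, we trust a small random sample, which is likely to miss all the affected pairs. The sample closes many cycles in $H$, and breaking these cycles lets us discard long paths. In both cases the graph shrinks by a constant factor. A small monotone circuit makes the nested shortcuts reliable, without paying a factor for each level of nesting.

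\paragraph{Earlier Ideas That We Use.}
Sparsifying and then eliminating vertices of degree one and two follows tree contraction \cite{MR85} and the preconditioners of \cite{ST04}. Pairing vertices along a tree is standard, and is used for cycle covers in \cite{PY19}. The circuit is inspired by the games of Karchmer and Wigderson \cite{KW90}. Locating corrupted messages by sparse recovery is due to \cite{FP23}. Bisecting between conflicting answers comes from refereed delegation \cite{CRR13}, and discarding links that were caught cheating is as in dispute control \cite{BH06}.

\paragraph{The Communication Model.}
The network is a simple $n$-vertex graph $G$. Each vertex knows $n$, $t\ge1$, an upper bound $D$ on the diameter, its own ID and the IDs of its neighbors. In each round, one \emph{word} of $O(\log n)$ bits can be sent in each direction of each edge \cite{Pel00}.

Before the execution, the adversary picks a set $F$ of at most $t$ \emph{faulty} edges, knowing the graph, the inputs and the algorithm. It then sees all states and messages, including all coins tossed so far, and replaces the messages on $F$ as it wishes. The vertices do not know $F$. Our algorithms follow a fixed schedule, and a vertex that meets malformed or inconsistent data uses a default value.

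To \emph{simulate} an algorithm is to produce the outputs of its fault-free execution with the same inputs and coins. We assume that its round complexity $r$ is known and at most $\poly(n)$. The term w.h.p.\ means with probability $1-1/n^{c}$ for any desired constant $c$, against every adversary.

\paragraph{Graph Notation.}
A subgraph is given by letting every vertex mark some of its edges. Formally, it is \emph{clean} if no vertex marks an edge of $F$, the two endpoints agree on every other edge, and the marked edges form a connected spanning subgraph. Sums are taken in a prime field $\Fp$, for a sufficiently large $P=\poly(n)$. Each edge $e$ has a distinct name $\eta_e\in\Fp$, derived from the IDs of its endpoints. Throughout, $L=(2t+1)(2D+1)$.

\begin{fact}[see \cite{Par19}]\label{fact:diam}
If $|E'|\le 2t$ and $G\setminus E'$ is connected, then its diameter is at most $L$.
\end{fact}
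\begin{proof}
Removing $E'$ splits a BFS tree into at most $2t+1$ subtrees of diameter at most $2D$. Any two vertices are joined by a path that enters each subtree at most once and follows the tree inside it.
\end{proof}

\section{Fast Aggregation over a Clean Subgraph}\label{sec:clean}
This section proves Theorem \ref{thm:clean}. We assume throughout it that $H$ is clean, so $G\setminus F$ has diameter at most $L$.

\paragraph{Warm Up: A Long Path with Unreliable Shortcuts.}
We first show how to send a bit along a long reliable path with the help of shortcuts, a few of which lie.

\begin{definition}[Nested Path]
A \emph{nested path} from $x$ to $y$ is an ordered rooted tree of directed \emph{links}, whose root goes from $x$ to $y$. The leaves are called \emph{basic}. The children of any other link $e$ form a path from the tail of $e$ to its head. Each link has a \emph{channel}, over which its tail can send a message to its head in one \emph{step}. A reliable channel always delivers the message. An unreliable channel delivers arbitrary values.
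\end{definition}

\begin{lemma}\label{lem:nested}
Suppose that every link has at most $h$ children, all basic channels are reliable, and at most $\tau$ channels are unreliable. Then $x$ can transmit a bit to $y$ in $2h\tau+1$ steps, each of which sends $(\tau+1)^2$ bits over every channel.
\end{lemma}
\begin{proof}
For a non-basic link $e$, let $\last(e)$ be its last child. For any link $e$, let $\prev(e)$ be its preceding sibling or, if it has none, the preceding sibling of its closest ancestor that has one. Then $\prev(e)$ ends where $e$ starts, and it is undefined only if $e$ starts at $x$. Let $\mu$ be the bit of $x$.

The head of each link $e$ keeps bits $f(e,a,b)$ for $0\le a,b\le\tau$, initially arbitrary. One may think of $a$ and $b$ as budgets for overruling channels in favor of $1$ and of $0$. In each step, and for each $(a,b)$, the tail of $e$ sends $f(\prev(e),a,b)$, or $\mu$ if $\prev(e)$ is undefined. Let $z$ be the bit that arrives. Using the values of the previous step, the head sets
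\[
f(e,a,b)=\begin{cases}
z&\text{if $e$ is basic,}\\
f(\last(e),a,b-1)\wedge\big(f(\last(e),a-1,b)\vee z\big)&\text{otherwise,}
\end{cases}
\]
with the conventions $f(\cdot,a,-1)=1$ and $f(\cdot,-1,b)=0$.

The pointers $\prev$ and $\last$ are acyclic: the first moves the head toward $x$, and the second keeps the head and descends in the tree. Let $k(e)$ be the number of unreliable links reachable from $e$ by these pointers, including $e$. Then $k(\prev(e))\le k(e)$ and $k(\last(e))\le k(e)$, and both inequalities are strict if $e$ is unreliable.

Let $\nu(e)$ be the length of the sequence $e,\prev(e),\prev(\prev(e)),\dots$, and put $\varphi(e,a,b)=\nu(e)+h(a+b)$. Since $\nu(\last(e))\le\nu(e)+h-1$, the bit $f(e,a,b)$ is computed from bits with smaller $\varphi$. We prove by induction on $i$ that after every step $i\ge\varphi(e,a,b)$:
\begin{enumerate}
\item[(i)] if $\mu=1$ and $k(e)\le a$, then $f(e,a,b)=1$;
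\item[(ii)] if $\mu=0$ and $k(e)\le b$, then $f(e,a,b)=0$.
\end{enumerate}
In both cases the tail of $e$ sends $\mu$, by induction. So $z=\mu$ if $e$ is reliable, which settles the basic links. Let $e$ be non-basic.

In case (i), the first factor is $1$ by induction or by convention. If $e$ is reliable, then $z=1$. Otherwise $k(\last(e))\le a-1$, and so $f(\last(e),a-1,b)=1$. Either way the second factor is $1$.

In case (ii), if $e$ is unreliable then $k(\last(e))\le b-1$, and the first factor is $0$. If $e$ is reliable then $z=0$, and $f(\last(e),a-1,b)=0$ by induction or by convention. So the second factor is $0$.

The root $e^*$ has $\nu(e^*)=1$ and $k(e^*)\le\tau$. Hence $f(e^*,\tau,\tau)=\mu$ after $2h\tau+1$ steps.
\end{proof}

\paragraph{Routes.}
The shortcuts come from a BFS forest, which is built in the presence of the adversary. Let $\rho=2t+500$.

\begin{lemma}\label{lem:routes}
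After an $O(L)$-round setup that succeeds with probability at least $0.98$, the following can be done any number of times. Given a set of vertices, called \emph{tokens}, in $O(L)$ rounds all but at most $\rho$ of them are matched in pairs. From then on, all matched tokens can simultaneously exchange $w$ words with their partners, without errors, in $O(L+w)$ rounds. The other tokens are called \emph{exposed}. They do not know that they are exposed, and they receive arbitrary messages.
\end{lemma}
\begin{proof}
Each vertex becomes a root with probability $\min\{1,5/n\}$. The setup succeeds if there are between $1$ and $500$ roots. The roots have time $0$ and flood a signal. Any other vertex takes as its time the first round in which it hears the signal, and takes an edge on which it heard it as its parent edge. All times are at most $L$. If a parent edge is not faulty, then the parent's time is smaller by one.

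To match the tokens, a vertex with time $i$ acts in round $L-i+1$. Its \emph{items} are its own token, if it has one, and the non-parent edges on which it has received an offer. It pairs its items arbitrarily. If one is left over and the vertex is not a root, it pairs this item with its parent edge and sends an offer on that edge. An offer on a non-faulty edge always arrives in time.

Start at a token and follow the local pairs. This traces a \emph{route}, which climbs the forest, turns at most once, and descends. The route stops at another token, at a root where it was left over, or at the first faulty edge. The routes are edge-disjoint and have length at most $2L$. Each root ends at most one route, and so does each side of a faulty edge. We call the at most $\rho$ tokens with such routes exposed. Vertices forward words according to their local pairs, so the route between two matched tokens carries only their own words.
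\end{proof}

\paragraph{The Algorithm.}
Fix a sufficiently large constant $C$, and set
\[
J=\lceil 10^4\ln n\rceil,\qquad \tau=\rho J,\qquad \ell=(50\tau)^2,\qquad p=\frac1{100\tau},\qquad R=C\ell .
\]
Note that $p^2=1/(4\ell)$. The algorithm maintains a connected graph $X$ on a shrinking set of vertices, starting from $X=H$. The edges of $X$ are called links. A \emph{virtual round} is a round of the \congest\ model on $X$. Claim \ref{cl:virtual} below implements virtual rounds without errors. Each vertex of $X$ holds a partial sum. A vertex that is removed first adds its sum to that of a neighbor in $X$.

We use the exponential-shift clustering of Miller, Peng and Xu, with the shifts truncated at $O(\beta^{-1}\log n)$.

\begin{fact}[\cite{MPX13}]\label{fact:mpx}
For $1/\poly(n)\le\beta<1$, a graph can be partitioned in $O(\beta^{-1}\log n)$ rounds into clusters, each with a spanning tree, so that every edge joins two different clusters with probability at most $\beta$. In each round, a vertex needs only the minimum of the values sent to it.
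\end{fact}

The subroutine $\Reduce(M)$ takes a matching $M$ of links and has two parts.
\begin{itemize}
\item \emph{Thinning.} Repeat $O(\log n)$ times: cluster the contracted graph $X/M$ with $\beta=1/(2R)$, and drop every link that lies inside a cluster and belongs neither to its tree nor to $M$.
\item \emph{Raking.} Repeat $R$ times: remove all vertices of degree one. If $X$ is a single link, remove only the endpoint with the larger ID.
\end{itemize}

After the setup of Lemma \ref{lem:routes}, the algorithm runs $J$ phases of the following form.

\begin{mdframed}
\textbf{One Phase}
\begin{enumerate}
\item Run $\Reduce(\emptyset)$.
\item Mark each vertex with probability $1/\ell$. Consider the subgraph of $X$ induced by the unmarked vertices of degree two. Each of its components that is a path with $m\in[\ell,2\ell]$ vertices is a \emph{segment}. The tokens of the segment are its vertices at the even positions $i$ with $\ell/4<i\le m-\ell/4$.
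\item Apply Lemma \ref{lem:routes} to the tokens. Each token sends its ID over its route and reports the ID that it receives to its segment. Two tokens of one segment that report each other form an \emph{internal pair}.
\item In each segment, consider the subpaths between internal pairs, and choose vertex-disjoint ones of maximum total length. \emph{Fold} each chosen subpath: remove its inner vertices, and replace it by one \emph{folded link}.
\item Each remaining token that is in no internal pair tosses a coin with heads probability $p$, and sends the result over its route. All other tokens send tails. A token that tossed heads and is told heads is a \emph{candidate}. A candidate that is the only one in its segment sends a confirmation over its route. If it also receives one, it creates a \emph{sampled link} to its partner.
\item Run $\Reduce(M)$, where $M$ is the set of links created in Step 5.
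\end{enumerate}
\end{mdframed}

We will show that $O(\ell)$ vertices are likely to remain at the end. They compute the total sum over a BFS tree of $X$ in $O(\ell)$ virtual rounds. Then the removals are undone in reverse order, with $X$ restored to its earlier states. Each removed vertex receives the total from the neighbor to which it passed its sum.

\paragraph{Correctness.}
Suppose that the setup succeeds. In each phase, the exposed tokens are determined in Step 3, before the coins of Step 5 are tossed. So the probability that an exposed token ever tosses heads is at most $\rho Jp=1/100$. We therefore analyze the process in which exposed tokens always toss tails. It coincides with the real process except with probability $1/100$. In this process, every sampled link is created at both of its ends, and joins two matched tokens in different segments.

\begin{claim}\label{cl:virtual}
Each virtual round can be executed without errors in $\widetilde O(t^5D)$ rounds.
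\end{claim}
\begin{proof}
We use induction on time, so all earlier virtual rounds were error-free. The channel of a link of $H$ is the edge itself. The channel of a sampled or folded link is the route of its tokens in the phase that created it. Declare the links of $H$ and the sampled links basic. Their channels are reliable.

The children of a folded link are the at most $2\ell$ links that it replaced. A matched token reports its true partner, which is also matched. Hence an internal pair is either a matched pair, whose channel is reliable, or consists of two exposed tokens. So at most $\rho J=\tau$ channels are unreliable in total.

Every current link, in each direction, is now the root of a nested path with $h=2\ell$. Different current links have no common descendant, since a link is replaced at most once. The pointers of Lemma \ref{lem:nested} are known locally. The head of a folded link knows the last link that it replaced. A vertex removed by folding had exactly two links at that time, and one of them is $\prev$ of the other and of its descendants that start at this vertex.

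Apply Lemma \ref{lem:nested} to all current links, in both directions, and to all bits of a word in parallel. A step sends $(\tau+1)^2$ words over every channel. We serve the edges of $H$ and the routes of each of the $J$ phases in separate time windows, so a step takes $O(J(L+\tau^2))$ rounds. There are $O(\ell\tau)$ steps, and the total is $\widetilde O(t^3(tD+t^2))$.
\end{proof}

It remains to show that $X$ shrinks. Let $B$ be the sum of the degrees of the vertices of $X$ whose degree is not two.

\begin{claim}\label{cl:reduce}
Let $X$ be connected with $N$ vertices. Then $\Reduce(M)$ keeps $X$ connected, and after thinning the expected number of links outside $M$ is at most $N-|M|+N/R+1$. After $\Reduce(\emptyset)$ we have $\E[B]=O(N/R+1)$.
\end{claim}
\begin{proof}
Connectivity is clear. If a thinning iteration starts with $m$ links outside $M$, it leaves at most $N-|M|+\beta m$ of them in expectation. After $O(\log n)$ iterations, the expectation is at most $(N-|M|)/(1-\beta)+1\le N-|M|+N/R+1$.

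Now let $M=\emptyset$, and let $x$ be the number of links minus the number of vertices, plus one. After thinning, $\E[x]\le N/R+2$, and raking does not change $x$. The number of leaves never grows during raking, since each new leaf has just lost a leaf of its own. So after $R$ rounds there are $y\le N/R$ leaves. If more than one vertex remains, then
\[
\sum_{v:\,\deg(v)\ge3}(\deg(v)-2)=2x-2+y .
\]
As $d\le3(d-2)$ for $d\ge3$, this gives $B\le4y+6x$.
\end{proof}

\begin{claim}\label{cl:progress}
If a phase starts with $N$ vertices, then for every history and every adversary, the expected number of vertices at its end is at most $(1-10^{-4})N+O(\ell)$.
\end{claim}
\begin{proof}
Let $N_1$ and $B$ refer to the graph after Step 1.

\emph{There are many tokens.} All but $O(\ell(B+1))$ of its vertices are the center of a path of $4\ell+1$ vertices of degree two. Such a vertex lies in a segment with probability at least
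\[
\sum_{m=\ell}^{2\ell}m\cdot\ell^{-2}(1-1/\ell)^m\ge\frac1{16}.
\]
At least a fifth of the vertices of a segment are tokens. So the number $Z$ of tokens satisfies $\E[Z]\ge N_1/80-O(\ell(B+1))$. Fix the outcome of Step 3. Let $I$ be the number of internal pairs, and $K$ the number of matched pairs whose tokens lie in different segments. A matched pair inside one segment is internal, so $I+K\ge(Z-\rho)/2$.

\emph{Folding.} The subpaths of the internal pairs have distinct endpoints at even positions, so their union has length at least $2I$. Take a minimal subfamily with the same union and order it along each segment. Its odd members are disjoint, and so are its even members. Hence the chosen subpaths have total length at least $I$. A subpath of length $d\ge2$ has at least $d/2$ inner vertices. So Step 4 removes $\Phi\ge I/2$ vertices. It does not change the degrees of the other vertices.

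\emph{Sampling.} At least $K-\Phi$ of the $K$ pairs still have both of their tokens. Such a pair becomes a link if both of its coins are heads and no other pair that touches one of its two segments has two heads. A segment has at most $\ell$ tokens, so this has probability at least $p^2(1-2\ell p^2)=1/(8\ell)$. Hence $\E[|M|]\ge(K-\Phi)/(8\ell)$.

\emph{Breaking cycles.} Fix $M\ne\emptyset$, and call the links outside $M$ \emph{old}. Let $N'$ be the number of vertices after folding. The old links form a connected graph, so there are at least $N'-1$ of them. By Claim \ref{cl:reduce}, the thinning in Step 6 drops at least $|M|-N/R-2$ old links in expectation.

Call a vertex a \emph{terminal} if it is an endpoint of $M$ or its old degree is not two. The terminals split the old links into \emph{pieces}, which are paths with no inner terminal. At most one link is dropped from each piece, since $X$ stays connected. At most $B/2$ pieces do not touch an endpoint of $M$. Every other piece has at least $\ell/4$ inner vertices. This is because a segment contains at most one endpoint of $M$, and its first and last $\ell/4$ vertices are neither tokens nor folded.

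When a link is dropped from such a long piece, its inner vertices form at most two dangling paths. Raking removes at least $\ell/4$ of these vertices, except possibly one vertex if $X$ collapses to a point. So the number $\Psi$ of vertices removed in Step 6 satisfies, given the outcome of Step 3,
\[
\E[\Psi]\ \ge\ \frac\ell4\Big(\E[|M|]-\frac NR-2-\frac B2\Big)-1\ \ge\ \frac{K-\Phi}{32}-O\Big(\ell\Big(\frac NR+B+1\Big)\Big).
\]

\emph{Summing up.} We have $\Phi+(K-\Phi)/32\ge(I+K)/32\ge(Z-\rho)/64$. Also $\rho\le\ell$ and $\E[B]=O(N/R+1)$. So the expected number of vertices removed in the phase is at least
\[
\E\Big[N-N_1+\frac{N_1}{5120}\Big]-O\Big(\frac{\ell N}{R}+\ell\Big)\ \ge\ \frac N{5120}-O\Big(\frac NC+\ell\Big).
\]
The hidden constants do not depend on $C$, so the claim follows when $C$ is large enough.
\end{proof}

By Claim \ref{cl:progress}, the expected number of vertices after $J$ phases is $O(\ell)$. By Markov's inequality, $O(\ell)$ vertices remain with probability at least $0.99$. Adding the failure probabilities of the setup and of the coins, all vertices learn the correct sum with probability at least $0.9$, whatever happened before this run. We make $O(\log n)$ runs, one after the other, and each vertex outputs its most frequent result. This is correct w.h.p.

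\paragraph{Round Complexity.}
Steps 1 and 6 take $O(R\log^2n)$ virtual rounds. The other steps take $O(\ell)$ virtual rounds and $O(L)$ real rounds. So a run has $\widetilde O(t^2)$ virtual rounds, and by Claim \ref{cl:virtual} it takes $\widetilde O(t^7D)$ rounds. This proves Theorem \ref{thm:clean}.

The algorithm cannot be used to test whether $H$ is connected, because sampled links may join its components. So it does not conflict with the $\widetilde\Omega(\sqrt n)$ lower bound for that task \cite{DHK12}.

\section{One Clean Subgraph Is Enough}\label{sec:family}
The vertices cannot tell whether a subgraph is clean, and on other subgraphs Theorem \ref{thm:clean} may return anything. In this section, $G$ is $(2t+1)$-edge connected and we are given subgraphs $H_1,\dots,H_q$, with $q\le\poly(n)$, at least one of which is clean. We show how to compute sums reliably, even if all the other subgraphs are under the adversary's control. We condition on the high probability event that all calls to Theorem \ref{thm:clean} on clean subgraphs succeed.

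\paragraph{Finding Corrupted Edges.}
We use sparse recovery, as in \cite{FP23}.

\begin{lemma}\label{lem:compare}
Suppose that each endpoint of each edge holds a vector in $\Fp^w$ for this edge, and the two vectors are equal on every edge outside $F$. Then $2tw$ global sums reveal the set of edges on which the vectors differ.
\end{lemma}
\begin{proof}
Fix a coordinate. Let $\delta_e$ be the value held by the endpoint of $e$ with the smaller ID, minus the value held by the other endpoint. For $0\le i<2t$, the quantity $\sum_e\delta_e\eta_e^{\,i}$ is a sum of terms known to single vertices. The vector $\delta$ has at most $t$ nonzero entries. Any $2t$ columns of the Vandermonde matrix $(\eta_e^{\,i})$ are independent, so these sums determine $\delta$.
\end{proof}

\paragraph{Computing an OR.}
The next lemma uses a test that never certifies a false statement, on any subgraph, and that eventually certifies a true statement on a clean one.

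\begin{lemma}\label{lem:or}
If every vertex holds a bit, then w.h.p.\ all vertices can learn the OR of the bits in $qD\cdot\poly(t,\log n)$ rounds.
\end{lemma}
\begin{proof}
For each $i\in[q]$, every vertex $v$ starts with an empty set $E_v$ of edge names, and the vertices run the following \emph{trial} $t+1$ times.
\begin{enumerate}
\item Every vertex $v$ sends $E_v$ to its neighbors. It becomes \emph{alarmed} if its bit is $1$, or if it receives a set other than $E_v$ over an edge outside $E_v$.
\item For $L$ rounds, every alarmed vertex sends an alarm on all its edges. A vertex $v$ becomes alarmed when it receives an alarm over an edge outside $E_v$. A vertex that is still not alarmed at the end \emph{passes} the trial.
\item For each direction of each edge, the sender records the set that it sent and the first round, if any, in which it sent an alarm. The receiver records the same data as it received them. The vertices apply Lemma \ref{lem:compare} to these records, computing the sums by Theorem \ref{thm:clean} on $H_i$. Each vertex $v$ adds the edges that it decodes to $E_v$, unless decoding fails or $|E_v|$ would exceed $t$.
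\end{enumerate}
A vertex outputs $0$ if it passes at least one trial for some $i$, and $1$ otherwise. The records have $O(t)$ words each, which gives the round bound.

Suppose that some vertex $s$ has the bit $1$, and fix any trial and any vertex $v$. Since $|F\cup E_v|\le2t$, Fact \ref{fact:diam} gives a path of length at most $L$ from $v$ to $s$ that avoids $F\cup E_v$. Let $u$ be the first vertex on it that is $s$, or whose successor holds a set other than $E_v$. Then $u$ is alarmed in Step 1. All vertices from $v$ to $u$ hold the set $E_v$, so the alarm reaches $v$ in Step 2. Thus $v$ outputs $1$.

Now suppose that all bits are $0$, and let $H_i$ be clean. In the trials for $i$, all vertices hold the same set $E^*\subseteq F$. If some vertex is alarmed in a trial, consider one that is alarmed first. It received a wrong set, or an alarm that was not sent, over an edge outside $E^*$. Step 3 adds this edge to $E^*$. This can happen at most $t$ times, so in one of the $t+1$ trials all vertices pass.
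\end{proof}

Applying Lemma \ref{lem:or} to each bit of a word, with all vertices other than the source holding zeros, gives broadcast. Applying it to each bit and to its complement tests whether all vertices hold the same word.

\paragraph{Computing a Sum.}
We now let the subgraphs check one another.

\begin{lemma}\label{lem:sum}
If every vertex holds an element of $\Fp$, then w.h.p.\ all vertices can learn the sum in $D\cdot\poly(q,t,\log n)$ rounds.
\end{lemma}
\begin{proof}
The vertices keep a common set of \emph{live} subgraphs, initially all $q$. To \emph{query} an interval of IDs, they run Theorem \ref{thm:clean} on every live subgraph, with only the vertices in the interval contributing. For each subgraph they test whether all vertices got the same answer, and discard the subgraph if not. So all vertices know the same answers for the live subgraphs. A clean subgraph always gives the true answer.

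First query the whole range of IDs. While two live subgraphs disagree on it, do the following search. Query the two halves of the current interval. If one of the two subgraphs is discarded by these queries, or its two answers do not add up to its answer for the interval, discard it and stop the search. Otherwise the two subgraphs disagree on one of the halves, and the search continues there. When the interval is a single ID, the vertex with this ID broadcasts its input. If there is no such vertex, the broadcast returns $0$. At least one of the two answers is wrong, and we discard a subgraph that gave a wrong answer.

Each search makes $O(\log n)$ queries and discards a subgraph, and no clean subgraph is ever discarded. After fewer than $q$ searches, all live subgraphs agree with a clean one.
\end{proof}

\section{General Compilers}
Both main theorems follow from the next statement.

\begin{theorem}\label{thm:general}
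Let $G$ be $(2t+1)$-edge connected, and let $q\le\poly(n)$ subgraphs be given, one of which is clean. Then w.h.p.\ broadcast takes $D\cdot\poly(q,t,\log n)$ rounds, and every $r$-round algorithm $\cA$ can be simulated in $O(r\cdot tD)+D\cdot\poly(q,t,\log n)$ rounds.
\end{theorem}
\begin{proof}
Broadcast was shown in Section \ref{sec:family}. For the simulation, all vertices keep a common set $E^*\subseteq F$ of edges that have been caught, initially empty. A round of $\cA$ is simulated as follows. Messages on edges outside $E^*$ are sent directly. The at most $2t$ messages on edges of $E^*$ are flooded in $G\setminus E^*$, with pipelining. By Fact \ref{fact:diam}, a window of $O(L+t)=O(tD)$ rounds suffices. If no message outside $E^*$ is corrupted, the round is simulated correctly.

Split $\cA$ into at most $t$ blocks of $\lceil r/t\rceil$ rounds each. After simulating a block, every vertex draws a random element of $\Fp$, and the vertices compute the sum $\alpha$ of these elements by Lemma \ref{lem:sum}. Then $\alpha$ is uniform and independent of the block's execution. For each direction of each edge outside $E^*$, the sender takes the sequence of words that it sent in the block, and the receiver takes the sequence that it received. Each views its sequence as the coefficients of a polynomial and evaluates it at $\alpha$. The sequences have length $\poly(n)$. For a large enough $P$, different sequences w.h.p.\ give different values.

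By Lemmas \ref{lem:compare} and \ref{lem:sum}, all vertices now learn which edges outside $E^*$ were corrupted during the block. If there are none, the block was simulated correctly and they move to the next one. Otherwise they add these edges to $E^*$ and repeat the block from their saved states, with the same coins for $\cA$.

There are at most $t$ repetitions in total, and so at most $2t$ block executions. They take $O((r+t)\cdot tD)$ rounds. Each is followed by $O(t)$ calls to Lemma \ref{lem:sum}.
\end{proof}

\paragraph{Finding a Clean Subgraph.}
In both settings we use $q=2t+1$ subgraphs, and each faulty edge spoils at most two of them.

\begin{proof}[Proof of Theorem \ref{thm:unknown}]
For each edge, the endpoint with the smaller ID picks a uniformly random color in $[2t+1]$ and sends it to the other endpoint. Every vertex marks an edge for $H_i$ if it believes that its color is $i$. The endpoints of the faulty edges believe in at most $2t$ colors altogether, so some $H_i$ has no marked faulty edge.

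The non-faulty edges of each color form a random sample of $G\setminus F$ at rate $1/(2t+1)$. The graph $G\setminus F$ has edge connectivity at least $ct\log n-t$. Sampling a $\lambda$-edge connected graph at rate $\Omega(\log n/\lambda)$ gives a connected spanning subgraph w.h.p.\ \cite{Kar99}. So for a large enough $c$, w.h.p.\ all $2t+1$ samples are connected and spanning, and one $H_i$ is clean. Apply Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:known}]
Replace every edge by two opposite arcs, and fix a root. Every nonempty vertex set that avoids the root is entered by at least $2t+1$ arcs. By Edmonds' branching theorem \cite{Edm73}, there are $2t+1$ arc-disjoint spanning arborescences. Ignoring directions gives $2t+1$ spanning trees, with each edge in at most two of them. One of these trees avoids $F$, and is therefore clean. Vertices that know $G$ can all compute the same trees. Otherwise, the preprocessing stores the indices of at most two trees at the endpoints of each edge. Apply Theorem \ref{thm:general}.
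\end{proof}

\paragraph{Optimality of the Leading Term.}
In $r$-step pointer chasing, Alice and Bob each hold a function from $[N]$ to $[N]$, and they must apply their functions alternately $r$ times, starting from $1$. Nisan and Wigderson \cite{NW93} proved that a public-coin protocol with error $1/3$ and at most $r-2$ messages needs $\Omega(N/r^2-r\log N)$ bits.

\begin{lemma}\label{lem:lower}
For all $t,\lambda\ge1$ and $D\ge2$ there is a $\lambda$-edge connected graph of diameter $O(D)$ with the following property. For every $10\le r\le\poly(n)$, some $r$-round algorithm needs $\Omega(r\cdot tD)$ rounds to simulate against $t$ adversarial edges, even if the vertices know $G$ and $F$.
\end{lemma}
\begin{proof}
Take cliques $Q_0,\dots,Q_{tD}$ of size $\lambda$, and join consecutive cliques completely. Fix $u\in Q_0$, and for $1\le i\le t$ add an edge from $u$ to a vertex $v_i\in Q_{iD}$. The diameter is $O(D)$. Give $u$ and $v=v_t$ the inputs of pointer chasing, with $N$ a sufficiently large polynomial in $n$. Without faults, they solve it in $r$ rounds over the edge $(u,v)$.

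The adversary silences the $t$ added edges, which puts $u$ and $v$ at distance $tD$. Suppose that a simulation takes $T\le r\cdot tD$ rounds. Alice plays $u$ and Bob plays $v$, with public coins for all vertices. Once both know all messages sent by $u$ and $v$ so far, each can compute the messages of their own vertex for the next $tD$ rounds. They exchange these messages and continue. This solves pointer chasing with at most $2\lceil T/(tD)\rceil+1$ messages and $O(Tn\log n)$ bits. For a large enough $N$, this is fewer bits than the bound of \cite{NW93}. Hence $2\lceil T/(tD)\rceil+1>r-2$, and $T=\Omega(r\cdot tD)$.
\end{proof}

\end{document}
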